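# Sharp gradient estimates for Ornstein–Uhlenbeck jump processes under one-sided assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** F.-Y. Wang proved a gradient estimate for Lévy-driven Ornstein–Uhlenbeck semigroups when the Lévy measure dominates $|z|^{-d}S(|z|^{-2})\,dz$ near the origin, with $S$ a Bernstein function. Later estimates in terms of the symbol require two-sided bounds and scaling. We prove two estimates that apply to arbitrary Lévy noise and to degenerate equations. The first uses only lower bounds on the Lévy measure. It contains Wang's estimate and improves it to the optimal rate. The second uses a lower bound on the real part $\psi$ of the symbol. If $\psi(\xi)\ge c|\xi|^\alpha$ at infinity, it gives the small-time rate
$$t^{-1/\alpha}\,(\log 1/t)^{1/\alpha-1/2}.$$
We show that this logarithmic factor is necessary, with exactly this exponent.

## 1. Introduction

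Let $L$ be a Lévy process in $\mathbb R^m$ with Gaussian covariance $Q$, Lévy measure $\nu$ and arbitrary drift. The real part of its symbol is
$$\psi(\xi)=\tfrac12\langle Q\xi,\xi\rangle+\int(1-\cos\langle\xi,z\rangle)\,\nu(dz).$$
Put
$$H(\lambda)=\lambda^2\operatorname{tr}Q+\int(1\wedge\lambda^2|z|^2)\,\nu(dz),$$
so that $\psi(\xi)\le 2H(|\xi|)$. Let $P_t$ be the semigroup of
$$dX_t=AX_t\,dt+B\,dL_t\qquad\text{in }\mathbb R^d.$$
We assume the Kalman condition $\operatorname{rank}[B,AB,\dots,A^{d-1}B]=d$. Define
$$G(t,v)=\sup_{\|f\|_\infty\le1}\ \sup_{x\in\mathbb R^d,\ \varepsilon>0}\frac{|P_tf(x+\varepsilon v)-P_tf(x)|}{\varepsilon},\qquad G(t)=\sup_{|v|=1}G(t,v).$$
Thus $G(t)$ is the best constant in $\|\nabla P_tf\|_\infty\le G(t)\|f\|_\infty$ for bounded measurable $f$.

### 1.1 Known results

Wang [W, Theorem 1.1] takes $B=I$ and assumes
$$\nu(dz)\ge|z|^{-d}S(|z|^{-2})1_{\{|z|<r_0\}}\,dz\tag{1.1}$$
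for a Bernstein function $S$. He obtains
$$G(t)\le C\Big(1+\int_0^\infty e^{-c_0tS(s^2)}\,ds\Big),\qquad t\le1,\tag{1.2}$$
and exponential decay at large times when $A$ is strictly dissipative.

Schilling, Sztonyk and Wang [SSW, Theorem 1.3] allow singular Lévy measures. For $A=0$, $B=I$, they prove $G(t)\le Cf^{-1}(1/t)$ for small $t$ when $\psi(\xi)\asymp f(|\xi|)$ at infinity and $f^{-1}$ is doubling. Their more general Theorem 3.2 uses an integral condition. By the results of Grzywny and Szczypkowski [GS], that condition still forces
$$\psi(\xi)\asymp H(|\xi|),\qquad H(k\lambda)\ge ck^\gamma H(\lambda)\quad(k\ge1)\tag{1.3}$$
for some $\gamma>0$ and all large $|\xi|,\lambda$. Schilling and Wang [SW] extend this method to Ornstein–Uhlenbeck processes. Degenerate equations with stable-type noise are treated in [M].

Coupling methods [LW, LSW] give regularity estimates, also for nonlinear drifts. They use the overlap $\nu\wedge(\delta_x*\nu)$ or, for rotationally symmetric noise, truncated second moments.

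A lower bound on $\psi$ is known to give qualitative smoothing. For Lévy processes, $\psi(\xi)/\log|\xi|\to\infty$ implies $G(t)<\infty$ for all $t>0$ [KS]. The remark after Theorem 1.1 of [SSW] discusses replacing their two-sided hypothesis by a lower bound. Their argument allows this only if the difference between the symbol and its minorant is again a symbol. To my knowledge, the optimal rate under a lower bound alone has not been determined before.

### 1.2 New results

Set
$$\Sigma_t=\frac1t\int_0^te^{sA}BB^*e^{sA^*}ds,\qquad |v|_t=|\Sigma_t^{-1/2}e^{tA}v|.$$
The Kalman condition makes $\Sigma_t$ invertible. If $B=I$, then $|v|_t\asymp|v|$ on bounded time intervals. For the kinetic system $dX^1=X^2dt$, $dX^2=dL$, one has $|v|_t\asymp|v_1|/t+|v_2|$.

Fix $t_0<\infty$ and let $0<t\le t_0$. In Theorems 1 and 3 the constants depend only on $A,B,t_0$, and not on $L$. If $A=0$ and $B=I$, they depend only on $d$, and every $t>0$ is allowed. In general, later times are covered by the Markov property:
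$$G(t,v)\le\min\{G(t_0,v),\,G(t_0,e^{(t-t_0)A}v)\},\qquad t\ge t_0.$$

Let $e_1,\dots,e_m$ be an orthonormal basis of $\mathbb R^m$, and define
$$V(r)=Q+\int_{|z|\le r}zz^*\,\nu(dz),\qquad J(r)=\min_i\,\big(\nu\wedge(\delta_{re_i}*\nu)\big)(\mathbb R^m),$$
$$\omega(\lambda)=\lambda^2\,\lambda_{\min}\big(V(1/\lambda)\big)+J(1/\lambda).$$
Here $\lambda_{\min}$ is the smallest eigenvalue. The function $\omega$ increases when $Q$ or $\nu$ increases.

**Theorem 1.** For every Lévy process $L$ and every $v\neq0$,
$$|v|_t\sup_{\lambda>0}\lambda e^{-CtH(\lambda)}\ \le\ G(t,v)\ \le\ C|v|_t\sup_{\lambda>0}\lambda e^{-ct\omega(\lambda)}.$$

No density, symmetry, scaling or upper bound is assumed. For example, $V(r)\ge cr^{2-\alpha}I$ for small $r$ gives $G(t,v)\le Ct^{-1/\alpha}|v|_t$. The purely atomic minorant $\nu\ge\sum_{n\ge1}\sum_i n^{1+\varepsilon}\delta_{2^{-n}e_i}$, with $\varepsilon>0$, gives $G(t,v)\le C\exp(Ct^{-1/\varepsilon})|v|_t$.

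**Corollary 2.** Suppose $\nu(dz)\ge\rho(|z|)\,dz$ with $\rho\ge0$ non-increasing, and put $H_\rho(\lambda)=\int(1\wedge\lambda^2|z|^2)\rho(|z|)\,dz$. Then
$$G(t,v)\le C|v|_t\sup_{\lambda>0}\lambda e^{-ctH_\rho(\lambda)}.$$
If $Q=0$ and $\nu=\rho(|z|)\,dz$, the reverse inequality holds with other constants.

This implies (1.2), as shown in Section 3, and can be much stronger. Suppose
$$\nu(dz)\ge c|z|^{-d}\log^{1+\varepsilon}(1+|z|^{-2})1_{\{|z|\le r_0\}}\,dz.$$
Then [W, Example 1.3(2)] gives the rate $\exp(Ct^{-1/\varepsilon})$ for $\varepsilon>0$. Corollary 2 gives the optimal rate $\exp(Ct^{-1/(1+\varepsilon)})$, for all $\varepsilon>-1$.

The next theorem is our main result.

**Theorem 3.** There are constants $C_0,C$ with the following property. Let $R>0$ and $\Lambda\ge e/R$ satisfy $tH(1/R)\le1$ and
$$t\psi(\xi)\ge C_0\log(R|\xi|)\qquad\text{for all }|\xi|\ge\Lambda.$$
Then
$$G(t,v)\le C\,|v|_t\,\frac{\Lambda}{\sqrt{\log(R\Lambda)}}.$$

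For any $L$, the choice $R=1$ satisfies $tH(1/R)\le1$ for small $t$. Under (1.3) one can instead choose $tH(1/R)=1$ and $\Lambda=C/R$, which recovers the small-time estimate of [SSW].

**Corollary 4.** If $\psi(\xi)\ge c|\xi|^\alpha$ for large $|\xi|$, where $0<\alpha\le2$, then for small $t$
$$G(t,v)\le C\,|v|_t\;t^{-1/\alpha}\,(\log 1/t)^{1/\alpha-1/2}.$$

For $A=0$, $B=I$, the corresponding $L^2$ estimate has no logarithm, by Plancherel's theorem. In the uniform norm, Corollary 4 cannot be improved.

**Theorem 5.** Let $d\ge1$, $A=0$, $B=I$ and $0<\alpha<\beta<2$. There are symmetric pure-jump Lévy processes $L$ and $\tilde L$ such that:

1. $\psi\asymp\tilde\psi$ and $c|\xi|^\alpha\le\psi(\xi)\le C(|\xi|^\alpha+|\xi|^\beta)$ on $\mathbb R^d$;
2. $\tilde G(t)\le Ct^{-1/\alpha}$ for all $t>0$;
3. $G(t_n)\ge c\,t_n^{-1/\alpha}(\log1/t_n)^{1/\alpha-1/2}$ along a sequence $t_n\to0$.

So the upper bound on the symbol in [SSW] cannot be relaxed by any positive power. Moreover, comparable symbols need not have comparable gradient bounds, even after a constant change of time scale.

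**Methods.** Theorem 1 uses three known ingredients:

- the reverse Poincaré inequality (see [DPX] for related smoothing estimates);
- the overlap measure of [SW, LW];
- decay of Littlewood–Paley blocks in the uniform norm (compare [LZ]).

Theorem 3 rests on a new uncertainty inequality, Lemma 8, together with a Feynman–Kac bound and a stopping argument. Theorem 5 uses a random choice of atoms.

## 2. Preliminaries

### 2.1 Reduction to an infinitely divisible law

For fixed $t\le t_0$ put $B_s=\Sigma_t^{-1/2}e^{sA}B$, $0\le s\le t$.

**Lemma 6.** There is $a=a(A,B,t_0)\ge1$ such that
$$\int_0^tB_sB_s^*\,ds=tI,\qquad\|B_s\|\le a\quad(0\le s\le t).\tag{2.1}$$
If $A=0$ and $B=I$, one can take $a=1$.

*Proof.* The identity is the definition of $\Sigma_t$. Let $p_t$ be the characteristic polynomial of $tA$. By the Cayley–Hamilton theorem, each coordinate $y$ of $\tau\mapsto B^*e^{\tau tA^*}\xi$ solves $p_t(d/d\tau)y=0$.

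Solutions of this equation depend continuously on $t\in[0,t_0]$ and on their initial data. Restricting the data to the unit sphere and using compactness gives $\|y\|_{L^\infty[0,1]}\le a\|y\|_{L^2[0,1]}$ for all solutions. Summing squares over coordinates yields $|B^*e^{sA^*}\xi|^2\le a^2\langle\Sigma_t\xi,\xi\rangle$. ∎

Let $\mu_t$ be the law of $\int_0^tB_s\,dL_s$. It is infinitely divisible, with Gaussian covariance $\int_0^tB_sQB_s^*\,ds$ and with Lévy measure $\int_0^t\nu\circ B_s^{-1}\,ds$ off the origin. The real part of its symbol is $\int_0^t\psi(B_s^*\xi)\,ds$. Also
$$P_tf(x)=\int (f\circ\Sigma_t^{1/2})\big(\Sigma_t^{-1/2}e^{tA}x+y\big)\,\mu_t(dy).\tag{2.2}$$

For a probability measure $\mu$ put
$$\mathcal G(\mu)=\sup_{h\ne0}\frac{\|\delta_h*\mu-\mu\|_{TV}}{|h|},$$
where $\|\cdot\|_{TV}$ is the norm dual to $\|\cdot\|_\infty$. It suffices to test this norm on $C_b^\infty$. Convolution with a probability measure does not increase $\mathcal G$. By (2.2),
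$$G(t,v)\le|v|_t\,\mathcal G(\mu_t).\tag{2.3}$$

### 2.2 The carré du champ

Let $\mu$ be any infinitely divisible law on $\mathbb R^d$, with Gaussian covariance $Q_\mu$, Lévy measure $\nu_\mu$ and $|\hat\mu|=e^{-\Psi}$. Let $Y$ be a Lévy process with $Y_1\sim\mu$, and put $T_sf(x)=\mathbb Ef(x+Y_s)$. For scalar or Hilbert-space-valued $F$ define
$$\Gamma(F)(x)=\sum_{j=1}^d|\partial_{q_j}F(x)|^2+\int|F(x+z)-F(x)|^2\,\nu_\mu(dz),$$
where the $q_j$ are the columns of $Q_\mu^{1/2}$. If $F$ and $\nabla F$ are square integrable, Plancherel's theorem gives
$$\mathcal E(F):=\frac12\int\Gamma(F)\,dx=(2\pi)^{-d}\int\Psi|\hat F|^2\,d\xi.$$

For real $f\in C_b^\infty$ we have $\frac d{ds}T_s[(T_{\theta-s}f)^2]=T_s\Gamma(T_{\theta-s}f)$. Jensen's inequality gives $\Gamma(T_sf)\le T_s\Gamma(f)$. Hence
$$\theta\,\Gamma(T_\theta f)\le\int_0^\theta T_s\Gamma(T_{\theta-s}f)\,ds\le\|f\|_\infty^2.\tag{2.4}$$

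### 2.3 Frequency localization

Write $\hat k(\xi)=\int e^{-i\langle\xi,x\rangle}k(x)\,dx$ and $k_\lambda(x)=\lambda^dk(\lambda x)$. Fix a real radial Schwartz function $\varphi$ with $\hat\varphi=1$ on $\{|\xi|\le1\}$ and $\hat\varphi=0$ on $\{|\xi|\ge2\}$. Then $\chi_\lambda=\varphi_{2\lambda}-\varphi_\lambda$ has spectrum in $\{\lambda\le|\xi|\le4\lambda\}$. For $f\in C_b^\infty$,
$$f=\varphi_\lambda*f+\sum_{j\ge0}\chi_{2^j\lambda}*f\quad\text{uniformly}.\tag{2.5}$$

We use the classical Bernstein inequalities. If $u$ is bounded with spectrum in $\{|\xi|\le\lambda\}$, then $\|\partial_yu\|_\infty\le\lambda|y|\,\|u\|_\infty$. Applied to $\partial_yu$, this gives
$$|u(x+y)-u(x)-\partial_yu(x)|\le\tfrac12\lambda|y|\,\|\partial_yu\|_\infty.\tag{2.6}$$
If the spectrum lies in $\{\lambda/4\le|\xi|\le\lambda\}$, then also
$$\lambda\|u\|_\infty\le C_d\|\nabla u\|_\infty.\tag{2.7}$$

## 3. Proof of Theorem 1 and Corollary 2

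Take $\mu=\mu_t$ in Section 2.2. Then
$$\Gamma(u)=\int_0^t\big(|Q^{1/2}B_s^*\nabla u|^2+\gamma_s\big)\,ds,\qquad\gamma_s(x)=\int|u(x+B_sz)-u(x)|^2\,\nu(dz).$$
Put $b=a\sqrt d\ge1$.

**Lemma 7.** If $u$ is real and bounded with spectrum in $\{|\xi|\le\lambda\}$, then
$$t\,\omega(b\lambda)\,\|\nabla u\|_\infty^2\le C\lambda^2\|\Gamma(u)\|_\infty.$$

*Proof.* Let $r=1/(b\lambda)$. For $|y|\le ar$, (2.6) gives
$$|\partial_yu(x)|\le|u(x+y)-u(x)|+\frac{\|\partial_yu\|_\infty}{2\sqrt d}.\tag{3.1}$$
We treat the two terms of $\omega$ separately.

*The covariance term.* We may assume $\lambda_{\min}(V(r))>0$. By (2.1),
$$U:=\int_0^tB_sV(r)B_s^*\,ds\ge t\,\lambda_{\min}(V(r))\,I.$$
Let $N=\|U^{1/2}\nabla u\|_\infty<\infty$. Then $\|\partial_yu\|_\infty\le N|U^{-1/2}y|$. Moreover,
$$\int_0^t\!\!\int_{|z|\le r}|U^{-1/2}B_sz|^2\,\nu(dz)\,ds\le\operatorname{tr}I=d,$$
$$|U^{1/2}\nabla u(x)|^2=\int_0^t\Big(|Q^{1/2}B_s^*\nabla u(x)|^2+\int_{|z|\le r}|\partial_{B_sz}u(x)|^2\,\nu(dz)\Big)ds.$$
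Apply (3.1) with $y=B_sz$ and use Minkowski's inequality. This gives $|U^{1/2}\nabla u(x)|\le\Gamma(u)(x)^{1/2}+N/2$. Therefore
$$t\,\lambda_{\min}(V(r))\,\|\nabla u\|_\infty^2\le N^2\le4\|\Gamma(u)\|_\infty.\tag{3.2}$$

*The overlap term.* We may assume $J(r)>0$. Let $y=y_{s,i}=rB_se_i$, so that $|y|\le ar\le1/\lambda$. For every $z$,
$$u(x+y)-u(x)=\big[u(x+B_sz)-u(x)\big]-\big[u(x+y+B_s(z-re_i))-u(x+y)\big].$$
Square this and integrate against $\nu\wedge(\delta_{re_i}*\nu)$ to get
$$J(r)\,|u(x+y)-u(x)|^2\le2\gamma_s(x)+2\gamma_s(x+y).$$

Let $\Theta(x)=\sup_{|y'|\le1}|\varphi(x+y')|$, an integrable function. The function $w=u(\cdot+B_sz)-u$ satisfies $w=\varphi_\lambda*w$. Hence
$$|w(x+y')|^2\le\|\Theta\|_1\,(\Theta_\lambda*w^2)(x)\qquad\text{for }|y'|\le1/\lambda.$$
So both $\gamma_s(x)$ and $\gamma_s(x+y)$ are at most $\|\Theta\|_1(\Theta_\lambda*\gamma_s)(x)$. It follows that
$$J(r)\sum_i\int_0^t|u(x+y_{s,i})-u(x)|^2\,ds\le4m\|\Theta\|_1^2\,\|\Gamma(u)\|_\infty.$$

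By (2.1),
$$\sum_i\int_0^t|\partial_{y_{s,i}}u(x)|^2ds=tr^2|\nabla u(x)|^2,\qquad\sum_i\int_0^t|y_{s,i}|^2ds=tr^2d.$$
Thus (3.1) and Minkowski's inequality give
$$\sqrt t\,r\,|\nabla u(x)|\le C\big(\|\Gamma(u)\|_\infty/J(r)\big)^{1/2}+\tfrac12\sqrt t\,r\,\|\nabla u\|_\infty.$$
Hence $tr^2J(r)\|\nabla u\|_\infty^2\le C\|\Gamma(u)\|_\infty$. Add (3.2) and divide by $r^2$. ∎

*Proof of Theorem 1.* Let $f$ be bounded with spectrum in $\{\lambda/4\le|\xi|\le\lambda\}$. This property is preserved by $T_\theta$. By (2.7), Lemma 7 and (2.4),
$$\theta\,t\,\omega(b\lambda)\,\|T_\theta f\|_\infty^2\le C_1\|f\|_\infty^2.$$
Choose $\theta=e^2C_1/(t\omega(b\lambda))$ and iterate $\lfloor1/\theta\rfloor$ times. With $2c=1/(e^2C_1)$ we obtain
$$\|T_1f\|_\infty\le e^{1-2ct\omega(b\lambda)}\|f\|_\infty.\tag{3.3}$$
This also holds, trivially, if $\omega(b\lambda)=0$.

Let $\lambda_0=\sup_\lambda\lambda e^{-ct\omega(\lambda)}$, which we may assume finite. Then $e^{-2ct\omega(b\lambda)}\le(\lambda_0/\lambda)^2$ for all $\lambda$. Decompose a general $f\in C_b^\infty$ by (2.5) with $\lambda=\lambda_0$. Bernstein's inequality and (3.3) give
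$$\|\nabla T_1f\|_\infty\le C\Big(\lambda_0+\sum_{j\ge0}2^j\lambda_0\,4^{-j}\Big)\|f\|_\infty\le C\lambda_0\|f\|_\infty.$$
The upper bound follows from (2.3).

For the lower bound, let $\xi$ have length $\lambda$ and be parallel to $\Sigma_t^{-1/2}e^{tA}v$. In (2.2) take $f\circ\Sigma_t^{1/2}=\cos\langle\xi,\cdot\rangle$. This gives $G(t,v)\ge\lambda|v|_te^{-\Psi(\xi)}$. Finally, $\Psi(\xi)\le2tH(a\lambda)\le2a^2tH(\lambda)$. ∎

*Proof of Corollary 2.* Let $r=1/\lambda$. Since $\rho$ is non-increasing, splitting space at $z_i=r/2$ gives
$$\int\rho(|z|)\wedge\rho(|z-re_i|)\,dz=\int_{|z_i|>r/2}\rho(|z|)\,dz\ge c_m\int_{|z|>r}\rho(|z|)\,dz.$$
Also $\lambda_{\min}(V(r))\ge\frac1m\int_{|z|\le r}|z|^2\rho(|z|)\,dz$. Hence $\omega\ge cH_\rho$, and both assertions follow from Theorem 1. ∎

**Comparison with Wang's bound.** Under (1.1), take $\rho(r)=r^{-d}S(r^{-2})1_{\{r<r_0\}}$. For $k>1$ and $\lambda\ge1/r_0$, integration over $1/(k\lambda)<|z|<1/\lambda$ gives
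$$H_\rho(k\lambda)\ge c_d(\log k)\,S(\lambda^2).$$
So for any prescribed $c_0>0$, a large $k$ gives
$$k\lambda e^{-ctH_\rho(k\lambda)}\le k\lambda e^{-c_0tS(\lambda^2)}\le k\int_0^\infty e^{-c_0tS(s^2)}ds.$$
The range $\lambda<1/r_0$ contributes at most $k/r_0$. Thus (1.2) holds with every $c_0$.

In the logarithmic example, $H_\rho(\lambda)\asymp\log^{2+\varepsilon}\lambda$ for large $\lambda$. Maximizing $x-ctx^{2+\varepsilon}$ over $x=\log\lambda$ gives the stated rate.

## 4. Proof of Theorem 3 and Corollary 4

We use the notation of Section 2.2 for a general infinitely divisible $\mu$. In Lemma 8 and Proposition 9, fix $h\in\mathbb R^d$ and $M>0$ such that
$$\Psi(\xi)\ge M\quad\text{whenever}\quad|\langle\xi,h\rangle|\ge\tfrac16.\tag{4.1}$$
Write $\tau F=F(\cdot+h)$.

### 4.1 An uncertainty inequality

**Lemma 8.** For real $u\in C_b^\infty$ put $D=\tau u-u$ and
$$W=\frac{\Gamma(u)+\Gamma(D)+1}{D^2+1/M}.$$
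Then every real Schwartz function $g$ satisfies
$$\mathcal E(g)+\int Wg^2\,dx\ \ge\ \frac M{216}\int g^2\,dx.$$

*Proof.* We construct a unit vector field $F$ that changes substantially under $\tau$ wherever $|D|\ge M^{-1/2}$. On that region, $g$ and $gF$ cannot both be nearly invariant under $\tau$.

Let $\mathcal H=L^2((0,\infty)^2;\mathbb C)$. For $w$ in the upper half-plane define $\Phi(w)\in\mathcal H$ by
$$\Phi(w)(s_1,s_2)=2\operatorname{Im}w\;e^{iws_1-i\bar ws_2}.$$
The map $\Phi$ is smooth, and direct integration gives
$$\langle\Phi(w),\Phi(w')\rangle=\frac{4\operatorname{Im}w\,\operatorname{Im}w'}{|w-\overline{w'}|^2}.$$
Since $|w-\overline{w'}|^2=|w-w'|^2+4\operatorname{Im}w\operatorname{Im}w'$, it follows that
$$|\Phi(w)|=1,\qquad|\Phi(w)-\Phi(w')|^2=\frac{2|w-w'|^2}{|w-\overline{w'}|^2}.\tag{4.2}$$
This is the classical Szegő-kernel formula for the pseudo-hyperbolic distance. We also have
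$$\operatorname{Im}w\le|w-\overline{w'}|\le|w-w'|+2\operatorname{Im}w.\tag{4.3}$$

Set $y=(D^2+1/M)^{1/2}$, $w=u+iy$ and $F=\Phi\circ w$. The function $y$ is a 1-Lipschitz function of $D$. So (4.2) and the first inequality in (4.3) give
$$\Gamma(F)\le\frac{2(\Gamma(u)+\Gamma(D))}{y^2}.\tag{4.4}$$
Since $|\tau w-w|\ge|D|$ and $|D|\le y$, the second inequality in (4.3) gives
$$|\tau F-F|^2\ge2\Big(\frac{|D|}{|D|+2y}\Big)^2\ge\frac29\,\frac{D^2}{y^2}=\frac29\Big(1-\frac1{My^2}\Big).\tag{4.5}$$

By (4.1), $|e^{i\langle\xi,h\rangle}-1|^2\le\frac1{36}+\frac4M\Psi(\xi)$. Plancherel's theorem therefore gives
$$\|\tau k-k\|_2^2\le\tfrac1{36}\|k\|_2^2+\tfrac4M\mathcal E(k)\qquad\text{for }k=g\text{ and }k=gF.$$
Because $|F|=1$, we have $\|gF\|_2=\|g\|_2$ and $\Gamma(gF)\le2\Gamma(g)+2g^2\Gamma(F)$. The identity
$$g(\tau F-F)=\big[\tau(gF)-gF\big]-(\tau g-g)\,\tau F$$
now yields
$$\begin{aligned}\int g^2|\tau F-F|^2&\le\frac19\|g\|_2^2+\frac8M\big(\mathcal E(gF)+\mathcal E(g)\big)\\&\le\frac19\|g\|_2^2+\frac{24}M\mathcal E(g)+\frac8M\int g^2\,\Gamma(F).\end{aligned}$$
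Inserting (4.4) and (4.5), we obtain
$$\frac M9\|g\|_2^2\le24\,\mathcal E(g)+\int g^2\,\frac{16(\Gamma(u)+\Gamma(D))+2/9}{y^2}\le24\Big(\mathcal E(g)+\int Wg^2\Big).\qquad∎$$

### 4.2 A total variation bound

**Proposition 9.** Assume (4.1). Let $q\in L^2$ be a probability density, let $p=q*\mu$, and let $E$ be a Borel set of finite Lebesgue measure $|E|$. Then
$$\|\delta_h*p-p\|_1\le\frac{1296}{\sqrt M}+2\int_{E^c}p\,dx+2\|q\|_2\,|E|^{1/2}e^{-M/432}.$$

*Proof.* Let $f\in C_b^\infty$ be real with $\|f\|_\infty\le1$. For $0\le s\le1$ put $u_s=T_{1-s}f$, and let $D_s,W_s$ be the corresponding functions of Lemma 8. The function $W_s(x)$ is nonnegative, bounded and jointly continuous.

Let $Z_s=Z_0+Y_s$, where $Z_0$ has density $q$ and is independent of $Y$. Define
$$I_s=\int_0^sW_r(Z_r)\,dr,\qquad\kappa=M/432.$$

*Step 1: $I_1$ is rarely smaller than $\kappa$.* Let $\mathcal L$ be the generator of $(T_s)$ on real $L^2$. Schwartz functions form a core for it, and $\langle\mathcal Lg,g\rangle=-\mathcal E(g)$ on them. For fixed $r$, the Feynman–Kac semigroup with bounded potential $W_r$ has generator $\mathcal L-W_r$. By Lemma 8, its $L^2$ norm at time $s$ is at most $e^{-2\kappa s}$.

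Replace $W_r$ by $W_{\lfloor nr\rfloor/n}$ and apply this bound on each of the $n$ time intervals, using the Markov property. Letting $n\to\infty$ by dominated convergence gives
$$\mathbb E\big[e^{-I_1}1_E(Z_1)\big]\le e^{-2\kappa}\|q\|_2|E|^{1/2}.$$
Consequently
$$\mathbb P(I_1<\kappa)\le\int_{E^c}p\,dx+e^{-\kappa}\|q\|_2|E|^{1/2}.\tag{4.6}$$

*Step 2: averaging a martingale in the clock $I$.* The process $N_s=D_s(Z_s)$ is a martingale bounded by 2, since $D_s=T_{1-s}(\tau f-f)$. Pathwise,
$$\kappa=(\kappa-I_1)^++\int_0^11_{\{I_s<\kappa\}}W_s(Z_s)\,ds.$$
Multiply by $N_1$ and take expectations. The integrand is adapted, so
$$\kappa\,\mathbb EN_1=\mathbb E\big[N_1(\kappa-I_1)^+\big]+\mathbb E\int_0^11_{\{I_s<\kappa\}}(D_sW_s)(Z_s)\,ds.$$

We have $|D|/(D^2+1/M)\le\sqrt M/2$. Applying (2.4) to $f$ and to $\tau f-f$ gives
$$\mathbb E\int_0^1|D_sW_s|(Z_s)\,ds\le\frac{\sqrt M}2\,\mathbb E\int_0^1\big(\Gamma(u_s)+\Gamma(D_s)+1\big)(Z_s)\,ds\le\frac{\sqrt M}2(1+4+1).$$
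Therefore
$$|\mathbb Ef(Z_1+h)-\mathbb Ef(Z_1)|=|\mathbb EN_1|\le2\,\mathbb P(I_1<\kappa)+\frac{3\sqrt M}\kappa.$$
Use (4.6) and take the supremum over $f$. ∎

### 4.3 From differences to gradients

**Proposition 10.** Suppose $\mathbb E|Y_1-\mathbb EY_1|^2\le\sigma^2$, $\sigma\Lambda\ge e$, and
$$\Psi(\xi)\ge432\,d\,\log(\sigma|\xi|)\qquad\text{for }|\xi|\ge\Lambda.$$
Then $\mathcal G(\mu)\le C_d\,\Lambda/\sqrt{\log(\sigma\Lambda)}$.

*Proof.* By translating and scaling, assume $\mathbb EY_1=0$ and $\sigma=1$. By (2.5), it suffices to bound
$$\|\partial_\eta\varphi_\Lambda*\mu\|_1+\sum_{j\ge0}\|\partial_\eta\chi_{2^j\Lambda}*\mu\|_1$$
uniformly over unit vectors $\eta$.

*High frequencies.* Let $\lambda\ge\Lambda$ and $g=\partial_\eta\chi_\lambda*\mu$. Plancherel's theorem gives $\|g\|_2\le C\lambda^{1+d/2-432d}$. The moment assumption gives $\int|x|^2|g|\,dx\le C\lambda$. Splitting the integral at $|x|=\lambda$, we get
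$$\|g\|_1\le C\lambda^{d/2}\|g\|_2+\lambda^{-2}\int|x|^2|g|\,dx\le C/\lambda.$$
So the sum over $j$ is at most $C/\Lambda$.

*Low frequencies.* Take $h=\eta/(6\Lambda)$ and $M=432\,d\log\Lambda$. Then (4.1) holds. Let $q$ be the centred Gaussian density with covariance $\Lambda^{-2}I$, and let $E=\{|x|\le\Lambda^{1/2}\}$. We have
$$\int_{E^c}q*\mu\,dx\le\frac{1+d}\Lambda,\qquad\|q\|_2|E|^{1/2}e^{-M/432}\le C\Lambda^{d/2+d/4-d}.$$
Proposition 9 therefore gives
$$\|(\delta_h*q-q)*\mu\|_1\le C/\sqrt{\log\Lambda}.$$

Define $k$ by
$$\hat k(\xi)=\frac{i\langle\eta,\xi\rangle}{e^{-i\langle\eta,\xi\rangle/6}-1}\;e^{|\xi|^2/2}\,\hat\varphi(\xi).$$
The singularity at $\langle\eta,\xi\rangle=0$ is removable, and there is no other on $\{|\xi|\le2\}$. Thus $k$ is a Schwartz function. By rotation invariance, $\|k\|_1$ does not depend on $\eta$. Comparing Fourier transforms shows that
$$\partial_\eta\varphi_\Lambda=\Lambda\,k_\Lambda*(\delta_h*q-q).$$
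Hence $\|\partial_\eta\varphi_\Lambda*\mu\|_1\le C\Lambda/\sqrt{\log\Lambda}$. ∎

*Proof of Theorem 3.* Let $L'$ be $L$ with its jumps of size greater than $R$ removed, and let $\mu$ be the law of $\int_0^tB_s\,dL'_s$. It is a convolution factor of $\mu_t$, so $\mathcal G(\mu_t)\le\mathcal G(\mu)$. Its total variance is at most
$$a^2t\operatorname{tr}V(R)\le a^2R^2\,tH(1/R)\le(aR)^2.$$
Since $t\nu(|z|>R)\le1$, the real part of its symbol satisfies
$$\Psi(\xi)\ge\int_0^t\psi(B_s^*\xi)\,ds-2.$$

By (2.1), the set of $s\in[0,t]$ with $|B_s^*\xi|\ge|\xi|/2$ has measure at least $3t/(4a^2)$. For $|\xi|\ge2\Lambda$ it follows that
$$\Psi(\xi)\ge\frac{3C_0}{4a^2}\log\frac{R|\xi|}2-2\ge432\,d\log(aR|\xi|).$$
The last inequality holds once $C_0$ is large in terms of $a$ and $d$, because $\log(R|\xi|/2)\ge1$. Apply Proposition 10 with $\sigma=aR$ and with $2\Lambda$ in place of $\Lambda$. Then use (2.3). ∎

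*Proof of Corollary 4.* Take $R=1$ and $\Lambda=(C_1t^{-1}\log(1/t))^{1/\alpha}$, where $cC_1=2C_0/\alpha$. For small $t$ we have $tH(1)\le1$ and $\log\Lambda\le(2/\alpha)\log(1/t)$. Thus $ct\Lambda^\alpha\ge C_0\log\Lambda$.

Since $\lambda^\alpha/\log\lambda$ increases for large $\lambda$, the hypothesis of Theorem 3 holds. The conclusion follows from $\log\Lambda\asymp\log(1/t)$. ∎

## 5. Proof of Theorem 5

We need jump sizes that damp every frequency in a long range, although their short sums stay well separated.

**Lemma 11.** For every large integer $N$, with $K=160000N$, there are $z_1,\dots,z_K\in(0,1]$ such that:

(a) $\frac1K\sum_j(1-\cos\xi z_j)\ge\frac1{30}\min(1,\xi^2)$ for $|\xi|\le e^{100N}$;

(b) $|\sum_jk_jz_j|\ge Ne^{-100N}$ for every $k\in\mathbb Z^K$ with $0<\sum_j|k_j|\le4N$.

*Proof.* Choose the $z_j$ independently and uniformly in $(0,1]$, and call the average in (a) $F(\xi)$. For $\xi\ge1$,
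$$\mathbb EF(\xi)=1-\frac{\sin\xi}\xi\ge1-\sin1>0.15.$$
Hoeffding's inequality gives $\mathbb P(F(\xi)<0.1)\le e^{-K/800}=e^{-200N}$.

The function $F$ is 1-Lipschitz. Using a grid of spacing $1/20$, we get $F\ge1/20$ on $[1,e^{100N}]$ outside an event of probability at most $20e^{-100N}$. In that case $F(1)\ge1/20$ implies $K^{-1}\sum_j z_j^2\ge1/10$. Since $1-\cos x\ge x^2/3$ on $[-1,1]$, property (a) follows.

For fixed $k\ne0$, the inequality in (b) fails with probability at most $2Ne^{-100N}$. The number of relevant $k$ is at most
$$\binom{2K+4N}{4N}\le(80001\,e)^{4N}\le e^{50N}.$$
So (a) and (b) hold together with positive probability. ∎

**Construction for $d=1$.** For integers $N_1<N_2<\cdots$ define $\Lambda_n,b_n,t_n$ by
$$\Lambda_n^{1-\alpha/\beta}=e^{100N_n},\qquad b_n=\Lambda_n^{-\alpha/\beta},\qquad t_n=N_n\Lambda_n^{-\alpha}.$$
Then $b_n\Lambda_n=e^{100N_n}$, $\Lambda_n^\alpha=b_n^{-\beta}$, and $\log(1/t_n)\asymp N_n$ for large $n$. Choose $N_1$ large, and let $N_n$ grow so fast that
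$$b_{n+1}\le\frac1{4\Lambda_n},\qquad\sum_{k>n}b_k^{2-\beta}\le\Lambda_n^{\alpha-2},\qquad t_n\sum_{k<n}\Lambda_k^\alpha\to0.\tag{5.1}$$

Let $z_{n,j}$ be the points of Lemma 11 for $N=N_n$. Let $\pi_n$ be the uniform distribution on the points $\pm b_nz_{n,j}$, and let $\tilde\pi_n$ be the uniform distribution on $[-b_n,b_n]$. Put
$$E=(0,\infty)\setminus\bigcup_n(1/\Lambda_n,\,b_n),\qquad\nu(dz)=1_E(|z|)\frac{dz}{|z|^{1+\alpha}}+\sum_n\Lambda_n^\alpha\,\pi_n(dz).$$
Define $\tilde\nu$ in the same way, with $\tilde\pi_n$ in place of $\pi_n$. Both are Lévy measures, since $\sum_n\Lambda_n^\alpha b_n^2=\sum_nb_n^{2-\beta}<\infty$. Let $L$ and $\tilde L$ be the corresponding symmetric pure-jump processes.

**Proof of part 1.** By Lemma 11(a),
$$\int(1-\cos\xi z)\,\pi_n(dz)\ge\tfrac1{30}\min(1,b_n^2\xi^2)\qquad(|\xi|\le\Lambda_n).\tag{5.2}$$
The same bound holds for $\tilde\pi_n$ by direct calculation.

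If $1/|\xi|\in(1/\Lambda_n,b_n)$, then (5.2) gives $\psi(\xi)\ge\Lambda_n^\alpha/30\ge|\xi|^\alpha/30$. Otherwise $r=1/|\xi|$ lies in $E$. By (5.1), $E$ then contains $[r/2,r]$ or $[r,2r]$, and integration over that interval gives $\psi(\xi)\ge c|\xi|^\alpha$. The same argument applies to $\tilde\psi$.

Since $\Lambda_{n+1}\ge4\Lambda_n$, we have $\sum_{\Lambda_n<|\xi|}\Lambda_n^\alpha\le C|\xi|^\alpha$. Also, $\pi_n$ and $\tilde\pi_n$ are supported in $[-b_n,b_n]$. Together with (5.2), these facts give
$$\psi(\xi)\asymp|\xi|^\alpha+\sum_nb_n^{-\beta}\min(1,b_n^2\xi^2)\asymp\tilde\psi(\xi).$$
The sum is at most $C|\xi|^\beta$, because $b_{n+1}\le b_n/4$ and $0<\beta<2$.

**Proof of part 2.** Let $r=1/\lambda$. There are three cases.

- If $1/\Lambda_n<r<b_n$, then $\tilde J(r)\ge\Lambda_n^\alpha/2\ge\lambda^\alpha/2$.
- If $b_n\le r\le2b_n$, then $\lambda^2\tilde V(r)\ge\Lambda_n^\alpha/12\ge\lambda^\alpha/12$.
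- Otherwise $[r/2,r]\subset E$, and $\lambda^2\tilde V(r)\ge c\lambda^\alpha$.

Thus $\tilde\omega(\lambda)\ge c\lambda^\alpha$ for all $\lambda$. Theorem 1 gives $\tilde G(t)\le Ct^{-1/\alpha}$.

**Proof of part 3.** Write $L_{t_n}=U_1+U_2+U_3$ as a sum of independent symmetric variables, as follows.

- $U_1$ comes from $\Lambda_n^\alpha\pi_n$. Its number of jumps is Poisson with mean $N_n$, so it is at most $2N_n$ with probability tending to 1.
- $U_2$ comes from the absolutely continuous part on $\{|z|\le1/\Lambda_n\}$ and from the $\pi_k$ with $k>n$. By (5.1), its variance is at most $C_\alpha t_n\Lambda_n^{\alpha-2}=C_\alpha N_n\Lambda_n^{-2}$.
- $U_3$ contains the remaining jumps. Their expected number is at most
$$\frac2\alpha\,t_nb_n^{-\alpha}+t_n\sum_{k<n}\Lambda_k^\alpha=\frac2\alpha N_ne^{-100\alpha N_n}+o(1)\to0.$$

Put $\ell_n=3\sqrt{C_\alpha N_n}/\Lambda_n$ and
$$F_n=\Big\{b_n\sum_jk_jz_{n,j}:\ k_j\in\mathbb Z,\ \sum_j|k_j|\le2N_n\Big\},\qquad\Omega_n=F_n+[-\ell_n,\ell_n].$$
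By Chebyshev's inequality, $\mathbb P(L_{t_n}\in\Omega_n)\ge8/9-o(1)\ge3/4$ for large $n$.

By Lemma 11(b), distinct points of $F_n$ are at distance at least $b_nN_ne^{-100N_n}=N_n/\Lambda_n$. This exceeds $5\ell_n$ for large $n$, so $\Omega_n$ and $\Omega_n-3\ell_n$ are disjoint. Hence
$$P_{t_n}1_{\Omega_n}(0)-P_{t_n}1_{\Omega_n}(3\ell_n)\ge\tfrac34-\tfrac14=\tfrac12.$$
It follows that
$$G(t_n)\ge\frac1{6\ell_n}=c\,\frac{\Lambda_n}{\sqrt{N_n}}=c\,t_n^{-1/\alpha}N_n^{1/\alpha-1/2}\ge c'\,t_n^{-1/\alpha}(\log1/t_n)^{1/\alpha-1/2}.$$

**Higher dimensions.** Use $d$ independent copies of each process as coordinates. The symbols add, which preserves part 1. The bound $\tilde\omega(\lambda)\ge c\lambda^\alpha$ persists for the standard basis, which gives part 2. Testing on functions of the first coordinate gives part 3. ∎
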